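\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{The positive discrete harmonic function in the\\ three-quarter plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Trotignon computed the generating function of the positive harmonic function of a symmetric zero-drift random walk avoiding a quadrant, for small steps with no anti-diagonal jumps. We give a short proof of her formula. Positivity forces at most linear growth, and a homographic change of variables turns the kernel into an ellipse. In the angular parameter of this ellipse, the generating function becomes an entire antiperiodic function whose growth leaves room for a single sine. Existence, uniqueness and symmetry are proved along the way, and the only theorem quoted from probability is the recurrence of planar walks. The argument also applies to non-symmetric transition probabilities.
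\end{abstract}

\section{Introduction}

In a planar wedge of opening $\beta$, separation of variables produces the harmonic functions $r^{n\pi/\beta}\sin(n\pi t/\beta)$, $n\geq1$, which vanish on both sides. If $\pi<\beta<2\pi$, the positive one ($n=1$) is also the only one that grows at most linearly. In a non-convex wedge, a crude growth bound is therefore enough to recognize it. We use the same observation on the lattice to compute the positive discrete harmonic function outside the quadrant
\[
\cN=\{(i,j)\in\Z^2: i\leq0,\ j\leq0\}.
\]

\paragraph{Context.}
Raschel \cite{Ra} obtained harmonic functions in the quarter plane by solving boundary value problems of the type studied in \cite{FIM}. Trotignon \cite{Tr} carried this out in the three-quarter plane, after cutting it along the diagonal as in \cite{RT}. Her proof uses the description of the branches and curves of the kernel in \cite{FIM}, the conformal gluing function of \cite{FR} and a decoupling function from \cite{RT}. These determine the solution up to a polynomial. Its degree is then identified from the critical exponent of Mustapha \cite{Mu}, which builds on \cite{DW}, and from the uniqueness of the positive harmonic function (see \cite{MS} for a uniqueness theorem in Lipschitz domains). Bousquet-M\'elou \cite{BM} later derived the harmonic functions of five particular models from their exact enumeration.

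We work under the hypotheses of \cite{Tr}:
\begin{enumerate}[label=(H\arabic*),itemsep=0pt]
\item the steps are independent copies of a vector $(I,J)\in\{-1,0,1\}^2$ of law $(p_{i,j})$;
\item $p_{0,0}=p_{1,-1}=p_{-1,1}=0$, and $p_{i,j}=p_{j,i}$;
\item two neighbors in the list $p_{1,1},p_{1,0},p_{0,-1},p_{-1,-1},p_{-1,0},p_{0,1}$ are never both zero;
\item $\E I=\E J=0$.
\end{enumerate}
The list may be read cyclically, since by (H4) $p_{0,1}=p_{1,1}=0$ would force $p_{0,-1}=p_{-1,-1}=0$. For $f:\Z^2\to\mathbb R$, put $\Delta f(i,j)=\E f(i+I,j+J)-f(i,j)$ and consider the properties
\begin{enumerate}[label=(P\arabic*),itemsep=0pt]
\item $\Delta f=0$ outside $\cN$;
\item $f=0$ on $\cN$;
\item $f>0$ outside $\cN$;
\item $f(i,j)=f(j,i)$ for all $i,j$.
\end{enumerate}

\paragraph{Method.}
We use positivity first. A compactness argument gives $f(i,j)\leq f(1,1)\max(i,j)$ outside $\cN$, and this bound replaces both the critical exponent and the uniqueness theorem. We then parametrize the kernel by two cosines. Two reflections and a Fourier expansion replace the boundary value problem, the conformal gluing and the decoupling. Besides elementary complex analysis, we use one classical fact \cite[Sec.~8 and 13]{Sp}:
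\begin{itemize}
\item[(R)] an irreducible centered random walk on $\Z^2$ with bounded steps is recurrent, so that its non-negative harmonic functions on $\Z^2$ are constant.
\end{itemize}

Several ingredients have earlier sources, although we prove all that we need. The cut and the functional equation come from \cite{RT,Tr}. Continuation by two involutions of a uniformizing variable is the classical method of \cite{FIM}. Our parametrization is a trigonometric form of the rational one in \cite{FR,HRT}, written as for the ellipse of reflected Brownian motion \cite{FK}. The compactness argument adapts a familiar proof of the Choquet--Deny theorem; monotonicity of harmonic functions of killed walks was obtained from Choquet--Deny theory by Ignatiouk-Robert \cite[Thm~1]{IR}.

\paragraph{Main results.}
Let
\[
\theta=\arccos\left(-\frac{\E[IJ]}{\sqrt{\E[I^2]\,\E[J^2]}}\right)\in(0,\pi),
\qquad
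\lambda=\frac{\pi}{2\pi-\theta}\in\left(\frac12,1\right).
\]
We show that (P1)--(P3) have exactly one solution up to a factor, that it satisfies (P4), and that
\[
\sum_{n\geq1}f(n,n)y^{n-1}=\text{const}\cdot\frac{\sin\lambda t}{(1-y)^2\sin t},
\]
where $\cos t$ is an explicit homography of $y$. Theorems~\ref{thm:D} and~\ref{thm:H} give this series and the full generating function in the form stated in \cite[Sec.~3.3]{Tr}. Lemma~\ref{lem:signed} recovers the family of signed harmonic functions described there.

\paragraph{Structure of the paper.}
Section~\ref{sec:kernel} contains the parametrization, the functional equation and the linear bound. Section~\ref{sec:expr} solves the equation and treats the simple walk. Appendix~\ref{app}, which is not needed for the main results, settles the non-symmetric case left open in \cite[App.~A]{Tr}.

\section{Kernel and functional equation}\label{sec:kernel}

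\subsection{Kernel of the random walks}

The kernel is $K(x,y)=xy(\E[x^{-I}y^{-J}]-1)$. Below the diagonal we use the coordinates $(i-j,i)$, in which the step is $(X,Y)=(I-J,I)$. This vector is centered, takes its values in $\{-1,0,1\}^2\setminus\{(0,0)\}$ and is not supported by a line. Its kernel is
\[
K_\varphi(x,y)=xK(xy,x^{-1})=xy\left(\E[x^{-X}y^{-Y}]-1\right)=\wt\alpha(y)x^2+\wt\beta(y)x+\wt\gamma(y),
\]
where
\[
\wt\alpha(y)=p_{0,1}y+p_{-1,0}y^2,\qquad \wt\beta(y)=p_{1,1}-y+p_{-1,-1}y^2,\qquad \wt\gamma(y)=p_{1,0}+p_{0,-1}y.
\]
Let $\wt\delta=\wt\beta^2-4\wt\alpha\wt\gamma$, and let $\delta(x)$ be the discriminant of $K_\varphi$ with respect to $y$. (In \cite{Tr}, these polynomials and the functions $W,\wt W$ below also carry the index $\varphi$.)

Define $\theta_\varphi\in(0,\pi)$ by $\cos\theta_\varphi=-\E[XY]/\sqrt{\E[X^2]\E[Y^2]}$. In $L^2$, the angle between $I$ and $-J$ is $\theta$, and the angle between $I$ and $I-J$ is $\pi-\theta_\varphi$. As $I$ and $J$ have the same norm,
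\begin{equation}\label{eq:angle}
\theta_\varphi=\pi-\theta/2,\qquad\text{that is,}\qquad \lambda\theta_\varphi=\pi/2.
\end{equation}
Throughout, we write
\[
\xi=\frac{1+x}{1-x},\qquad \eta=\frac{1+y}{1-y},\qquad t=\sigma+\mathrm i\tau\quad(\sigma,\tau\in\mathbb R).
\]
Thus $|x|<1$ if and only if $\re\xi>0$, and likewise for $y$.

\begin{lem}\label{lem:ellipse}
There are constants $\xi_0,\eta_0\in\mathbb R$ and $r,\wt r,\kappa,\wt\kappa>0$ such that the zeros of $K_\varphi$ with $x,y\neq1$ are parametrized by
\begin{equation}\label{eq:param}
\xi=\xi_0+r\cos(t-\theta_\varphi),\qquad \eta=\eta_0+\wt r\cos t,\qquad t\in\mathbb C.
\end{equation}
At these zeros,
\begin{equation}\label{eq:grad}
\partial_xK_\varphi=\wt\kappa\,(1-y)^2\sin t,\qquad \partial_yK_\varphi=\kappa\,(1-x)^2\sin(\theta_\varphi-t).
\end{equation}
Moreover, for every $t\in\mathbb C$,
\begin{equation}\label{eq:convex}
\wt\kappa\sin(\sigma)\re\xi+\kappa\sin(\theta_\varphi-\sigma)\re\eta>0.
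\end{equation}
\end{lem}

\begin{proof}
Since $X\in\{-1,0,1\}$, we have $x^{-X}=1+2X(\xi+X)/(\xi^2-1)$, where $\xi^2-1=4x/(1-x)^2$. Multiply by the same identity for $y^{-Y}$ and take expectations. Using $\E X=\E Y=0$ and $X^2+Y^2-X^2Y^2=1$, we find
\[
K_\varphi(x,y)=\tfrac18(1-x)^2(1-y)^2\,Q(\xi,\eta),\qquad Q(\xi,\eta)=\E\left[(Y\xi+X\eta+XY)^2\right]-1.
\]
The quadratic part of $Q$ is positive definite. Also $Q(0,0)<0$, because $XY=0$ with probability at least $p_{0,-1}+p_{-1,-1}>0$. So $Q=0$ is an ellipse surrounding the origin. Let $(\xi_0,\eta_0)$ be its center, $u=\sqrt{\E[Y^2]}\,(\xi-\xi_0)$ and $v=\sqrt{\E[X^2]}\,(\eta-\eta_0)$. For some $\rho>0$,
\[
Q=(u-v\cos\theta_\varphi)^2+(v^2-\rho^2)\sin^2\theta_\varphi .
\]
Its complex zeros are $v=\rho\cos t$, $u=\rho\cos(t-\theta_\varphi)$, which is \eqref{eq:param}. There, $(\partial_uQ,\partial_vQ)=2\rho\sin\theta_\varphi\,(\sin t,\sin(\theta_\varphi-t))$. Hence $\nabla Q=(\partial_\xi Q,\partial_\eta Q)=4(\wt\kappa\sin t,\kappa\sin(\theta_\varphi-t))$ for some $\kappa,\wt\kappa>0$, and \eqref{eq:grad} follows from $d\xi/dx=2/(1-x)^2$.

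Finally, $q=(\re\xi,\re\eta)$ is obtained from the point of parameter $\sigma$ by the dilation of ratio $\cosh\tau\geq1$ about the center. Thus $Q(q)\geq0$ and $\nabla Q(q)=4\cosh\tau\,(\wt\kappa\sin\sigma,\kappa\sin(\theta_\varphi-\sigma))$. By convexity $\nabla Q(q)\cdot q\geq Q(q)-Q(0,0)>0$, which is \eqref{eq:convex}.
\end{proof}

\subsection{Functional equation below the diagonal}

For $m\geq0$, set $D_m(y)=\sum_{n\geq1}f(n,n-m)y^{n-1}$. The generating functions of the diagonal and of the part below it are
\[
D_\varphi(y)=D_0(y)\qquad\text{and}\qquad L_\varphi(x,y)=\sum_{m\geq1}D_m(y)x^{m-1}.
\]

\begin{lem}\label{lem:fe}
Assume (P2) and (P4). Then (P1) holds if and only if
\begin{equation}\label{eq:fe}
K_\varphi(x,y)L_\varphi(x,y)+\tfrac12\,\partial_xK_\varphi(x,y)\,D_\varphi(y)=A(x)
\end{equation}
for some power series $A$ in $x$ alone. In that case $A(x)=(p_{1,0}+p_{1,1}x)L_\varphi(x,0)+\frac12p_{1,1}f(1,1)$.
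\end{lem}

\begin{proof}
On the left-hand side, the coefficient of $x^m$ is $\wt\alpha D_{m-1}+\wt\beta D_m+\wt\gamma D_{m+1}$ if $m\geq1$, and $\frac12\wt\beta D_0+\wt\gamma D_1$ if $m=0$. For $n\geq1$, the coefficient of $y^n$ in the first series is $\Delta f(n,n-m)$. In the second it is $\frac12\Delta f(n,n)$, by symmetry. Setting $y=0$ gives $A$.
\end{proof}

\subsection{A linear bound}

\begin{lem}\label{lem:linear}
There exists a function satisfying (P1)--(P3). Every such function $f$ is non-decreasing in each variable, and $f(i+1,j+1)\leq f(i,j)+f(1,1)$. In particular, $f(i,j)\leq f(1,1)\max(i,j)$ outside $\cN$.
\end{lem}

\begin{proof}
By (H3), each of the four unit vectors is either a possible step, or the sum of two possible steps of which the first has non-negative coordinates; for instance $(-1,0)=(0,1)+(-1,-1)$. In particular the walk is irreducible. A step with non-negative coordinates never enters $\cN$, and two points outside $\cN$ are joined by a shortest lattice path avoiding $\cN$ (make the increasing moves first). Hence there is a constant $C$, depending only on the walk, such that every $h:\Z^2\to[0,\infty)$ with $\Delta h\leq0$ outside $\cN$ satisfies
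\begin{equation}\label{eq:harnack}
h(z')\leq C^{\|z-z'\|_1}h(z),\qquad z,z'\notin\cN.
\end{equation}

Let $h_\ell(z)$ be the probability that the walk started at $z$ reaches $\{\max(i,j)\geq\ell\}$ before $\cN$. Then $\Delta h_\ell\leq0$ outside $\cN$, with equality where $0<\max(i,j)<\ell$. By \eqref{eq:harnack}, a subsequence of $h_\ell/h_\ell(1,1)$ converges pointwise as $\ell\to\infty$, and the limit satisfies (P1)--(P3).

Now let $f$ satisfy (P1)--(P3). We claim that for $w\in\Z^2$ and $b\geq0$,
\begin{equation}\label{eq:max}
\text{if}\quad f(\cdot+w)\leq b\ \text{ on }\cN,\qquad\text{then}\quad f(\cdot+w)\leq f+b\ \text{ on }\Z^2.
\end{equation}
The number $s=\sup_{z\notin\cN}(f(z+w)-b)/f(z)$ is finite by \eqref{eq:harnack}. Suppose that $s>1$, and put $h=sf+b-f(\cdot+w)$. Then $h\geq0$ on $\Z^2$. Outside $\cN$ we have $\inf h/f=0$, and also $\Delta h\leq0$, because $\Delta f\geq0$ everywhere. By \eqref{eq:harnack} for $h$ and for $f$, translating a point by $(k,k)$ multiplies $h/f$ by at most $C^{4k}$. We can therefore choose points $z_k$ at distance at least $k$ from $\cN$ with $h(z_k)/f(z_k)\to0$. Along a subsequence, $f(z_k+\cdot)/f(z_k)$ converges to a non-negative harmonic function on $\Z^2$, which equals $1$ by (R). Then
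\[
\frac{h(z_k)}{f(z_k)}\geq s-\frac{f(z_k+w)}{f(z_k)}\longrightarrow s-1>0.
\]
This contradiction proves \eqref{eq:max}. Taking $b=0$ and $w=(-1,0)$ or $(0,-1)$ gives the monotonicity. We may then take $w=(1,1)$ and $b=f(1,1)$.
\end{proof}

\section{Expression for the generating functions}\label{sec:expr}

\subsection{The functions $W$ and $\wt W$}\label{sub:W}

This subsection translates the notation of \cite{Tr} into the parameter $t$. At a zero of $K_\varphi$ we have $\wt\delta(y)=(\partial_xK_\varphi)^2$, so
\begin{equation}\label{eq:delta}
\wt\delta(y)=\wt\kappa^2(1-y)^4(1-\cos^2t),\qquad \cos t=(\eta-\eta_0)/\wt r.
\end{equation}
Here $\cos t$ is a homography of $y$ with a pole at $1$. Thus $\wt\delta$ has a double root at $1$, a root $y_1$ where $\cos t=1$, and a root $y_4$ where $\cos t=-1$. Since the ellipse surrounds the origin, $|\eta_0|<\wt r$, which means that $|y_1|<1<|y_4|\leq\infty$. The formulas of \cite{Tr} involve
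\[
\wt W(y)=\sin^2\left(\frac{\pi}{\theta_\varphi}\left(\arcsin T(y)-\frac\pi2\right)\right),\qquad T(y)^2=\frac{(1-y_1)(y_4-y)}{(y_4-y_1)(1-y)}
\]
(read as a limit if $y_4=\infty$), and the function $W(x)$ built in the same way from the roots $x_1,x_4$ of $\delta$. The homographies $T^2$ and $(1+\cos t)/2=\cos^2(t/2)$ agree at $y_1$, $y_4$ and $1$, hence everywhere. Therefore $\wt W=\sin^2\lambda\wt\omega$ and likewise $W=\sin^2\lambda\omega$, where
\[
\wt\omega(y)=\arccos\frac{\eta-\eta_0}{\wt r},\qquad \omega(x)=\arccos\frac{\xi-\xi_0}{r}.
\]
In the unit disc both arguments have real part greater than $-1$, and $\arccos^2$ is analytic off $(-\infty,-1]$. The following expressions are even in $\omega$ or $\wt\omega$, so they are analytic in the disc. They fix the branches of the square roots:
\begin{equation}\label{eq:roots}
\sqrt{1-W}=\cos\lambda\omega,\qquad \sqrt{1-\wt W}=\cos\lambda\wt\omega,\qquad
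S:=\sqrt{\wt W/\wt\delta}=\frac{\sin\lambda\wt\omega}{\wt\kappa\,(1-y)^2\sin\wt\omega}.
\end{equation}
By \eqref{eq:delta}, $-\wt\delta''(1)/2=(2\wt\kappa/\wt r)^2$. Since $\wt\omega'=-2/(\wt r(1-y)^2\sin\wt\omega)$, we get
\begin{equation}\label{eq:Wprime}
\wt W'=-\frac{\pi}{\theta_\varphi}\sqrt{-\frac{\wt\delta''(1)}2}\,\sqrt{1-\wt W}\;S.
\end{equation}

The last two factors are positive at $y=0$, because $0\leq\wt\omega(0)<\theta_\varphi$. Indeed, if $p_{1,1}=0$ then $\wt\delta(0)=0$, so $y_1=0$ and $\wt\omega(0)=0$. Otherwise $(x,y)=(-p_{1,0}/p_{1,1},0)$ is a real zero of $K_\varphi$. There, $\partial_xK_\varphi=p_{1,1}$ and $\partial_yK_\varphi=p_{0,1}x^2-x+p_{0,-1}$ are positive, so by \eqref{eq:grad} its parameter lies in $(0,\theta_\varphi)$ modulo $2\pi$.

\subsection{Continuation by reflection}

For positive functions we only need the case $k=1$ of the next lemma.

\begin{lem}\label{lem:sine}
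Let $f$ satisfy (P1), (P2), (P4), and suppose that $f(i,j)=O\big(\max(i,j)(|i|+|j|)^{k-1}\big)$ outside $\cN$, for an integer $k\geq1$. Then there is a real polynomial $R$ with $(2\deg R+1)\lambda\leq k$ such that, in the unit disc,
\begin{equation}\label{eq:R}
D_\varphi=S\cdot R(\wt W),\qquad A=\tfrac12\sqrt{1-W}\cdot R(1-W).
\end{equation}
\end{lem}

\begin{proof}
The series in \eqref{eq:fe} converge for $|x|,|y|<1$. Let $x$ and $y$ depend on $t$ through \eqref{eq:param}, and put
\[
F(t)=\begin{cases}
\wt\kappa\,(1-y)^2D_\varphi(y)\sin t&\text{if }\re\eta>0,\\
2A(x)&\text{if }\re\xi>0.
\end{cases}
\]
By \eqref{eq:fe} and \eqref{eq:grad}, the two expressions agree when both apply. By \eqref{eq:convex}, at least one applies at each point of the strip $0\leq\sigma\leq\theta_\varphi$, the first on the line $\sigma=0$ and the second on the line $\sigma=\theta_\varphi$. So $F$ is analytic near the closed strip. The first expression is odd in $t$, and the second is invariant under $t\mapsto2\theta_\varphi-t$. Applying these two symmetries repeatedly, we continue $F$ from the strip to an entire function with
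\[
F(-t)=-F(t),\qquad F(t+2\theta_\varphi)=-F(t).
\]

Next, $F(t)=O(e^{k|\tau|})$. It suffices to check this in the strip, as $|\tau|\to\infty$. The hypothesis gives $D_\varphi(y)=O((1-|y|)^{-k-1})$ and, with Lemma~\ref{lem:fe}, $A(x)=O((1-|x|)^{-k})$. For $0\leq\sigma\leq\theta_\varphi/2<\pi/2$, both $\re\eta=\eta_0+\wt r\cos\sigma\cosh\tau$ and $|\eta+1|$ are of exact order $e^{|\tau|}$. Hence
\[
|1-y|=\frac2{|\eta+1|}\qquad\text{and}\qquad 1-|y|^2=\frac{4\re\eta}{|\eta+1|^2}
\]
are of exact order $e^{-|\tau|}$, and the first expression gives the bound. For $\theta_\varphi/2\leq\sigma\leq\theta_\varphi$, the same estimates hold for $x$ and we use the second expression.

Since $2\theta_\varphi=\pi/\lambda$, the function $F$ is a Laurent series in $e^{\mathrm i\lambda t}$ with odd exponents $n$ only. By Cauchy's estimates, the terms with $|n|\lambda>k$ vanish. As $F$ is odd, and real on $[0,\theta_\varphi]$,
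\[
F(t)=\sum_{n\text{ odd},\ 0<n\lambda\leq k}c_n\sin n\lambda t=\sin(\lambda t)\,R(\sin^2\lambda t)
\]
with $R$ as stated. By \eqref{eq:angle}, $\sin\lambda t=\cos\lambda(t-\theta_\varphi)$. Taking $t$ near $0$ and near $\theta_\varphi$ thus gives \eqref{eq:R} near $y_1$ and near $x_1$, hence in the whole disc.
\end{proof}

\subsection{Solution of the functional equation}

\begin{thm}\label{thm:D}
Under (H1)--(H4), there is a function $f$ satisfying (P1)--(P3), and it is unique up to a positive factor. It satisfies (P4), and for $|y|<1$,
\[
D_\varphi(y)=\Lambda\sqrt{\frac{\wt W(y)}{\wt\delta(y)}},\qquad\text{where}\qquad
\Lambda=-\frac{f(1,1)}{\wt W'(0)}\,\frac{\pi}{\theta_\varphi}\sqrt{-\frac{\wt\delta''(1)}2}\,\sqrt{1-\wt W(0)}.
\]
\end{thm}

The formal series $H(x,y)=\sum f(i,j)x^{i-1}y^{j-1}$ splits as $L+D+U$, according to whether $j<i$, $j=i$ or $j>i$. As in \cite{Tr}, the next formula is the sum of the closed forms of these three parts, each of which is expanded in its own domain of convergence.

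\begin{thm}\label{thm:H}
For this function $f$, with $S=\sqrt{\wt W/\wt\delta}$,
\begin{multline*}
H(x,y)=\Lambda\Bigg[\frac1{K(x,y)}\Bigg(\frac{\sqrt{1-W(y^{-1})}+\sqrt{1-W(x^{-1})}}2\\
-\Big((x^{-1}+y^{-1})\wt\alpha(xy)+\wt\beta(xy)\Big)S(xy)\Bigg)+S(xy)\Bigg].
\end{multline*}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Existence is part of Lemma~\ref{lem:linear}. Let $f$ satisfy (P1)--(P3), and assume (P4) for the moment. By Lemma~\ref{lem:linear}, we can apply Lemma~\ref{lem:sine} with $k=1$. Since $3\lambda>1$, the polynomial $R$ is constant. Its value is $f(1,1)/S(0)$, which is $\Lambda$ by \eqref{eq:Wprime}. Thus
\begin{equation}\label{eq:sol}
D_\varphi=\Lambda S,\qquad A=\tfrac12\Lambda\sqrt{1-W}.
\end{equation}
Equation \eqref{eq:fe} now gives $L_\varphi$, so $f$ is determined by $f(1,1)$.

It remains to see that (P4) is automatic. The symmetrization of $f$ has the same diagonal as $f$, so in any case $D_\varphi(y)=\Lambda S(y)=O((1-y)^{-1-\lambda})$ as $y\uparrow1$. By monotonicity $f(n,n)y^{n-1}\leq(1-y)D_\varphi(y)$, and $y=1-1/n$ gives $f(n,n)=O(n^\lambda)=o(n)$. For $\varepsilon>0$, the function $h(i,j)=f(i,j)-f(j,i)-\varepsilon i$ is harmonic in the cone $\{i\geq1,\ j<i\}$ and non-positive at every point where the walk can exit it. It is bounded above in the cone, since $f(i,j)\leq f(i,i)$ there. By (R) the walk exits almost surely, so optional stopping gives $h\leq0$. Letting $\varepsilon\to0$, we get $f(i,j)\leq f(j,i)$ in the cone. The same argument for $(i,j)\mapsto f(j,i)$ gives equality.
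\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
We have $L(x,y)=y^{-1}L_\varphi(y^{-1},xy)$ and $K(x,y)=yK_\varphi(y^{-1},xy)$. For $|xy|<1<|y|$, equations \eqref{eq:fe} and \eqref{eq:sol} give
\[
K(x,y)L(x,y)=\Lambda\left[\tfrac12\sqrt{1-W(y^{-1})}-\left(y^{-1}\wt\alpha(xy)+\tfrac12\wt\beta(xy)\right)S(xy)\right].
\]
Divide by $K$, then add $U(x,y)=L(y,x)$ and $D(x,y)=\Lambda S(xy)$.
\end{proof}

The main theorems are now proved. For completeness we also recover the signed functions of \cite{Tr}, which are written there in terms of
\[
\wt w=\wt W-\wt W(0)\qquad\text{and}\qquad G=\frac{\wt w\sqrt{1-\wt W}}{\wt w'\sqrt{1-\wt W(0)}}.
\]

\begin{lem}\label{lem:signed}
If $f$ satisfies (P1), (P2) and has polynomial growth, then $D_\varphi=P(\wt w)/G$ for a real polynomial $P$ with $P(0)=0$. Conversely, every such $P$ comes from a function satisfying (P1), (P2) and (P4).
\end{lem}

\begin{proof}
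By \eqref{eq:Wprime}, $\wt w/G$ is a non-zero constant multiple of $S$. So the functions $P(\wt w)/G$ are exactly the functions $S\cdot R(\wt W)$, and the first assertion is Lemma~\ref{lem:sine} for the symmetrization of $f$.

Conversely, define $D_\varphi$ and $A$ by \eqref{eq:R}. By \eqref{eq:convex}, a zero of $K_\varphi$ with $|x|,|y|<1$ cannot have $\sigma\in[\pi,\pi+\theta_\varphi]$, so it has a parameter with $\theta_\varphi-\pi<\sigma<\pi$. Then $\wt\omega(y)=\pm t$ and $\omega(x)=\pm(t-\theta_\varphi)$. By \eqref{eq:grad}, $A-\frac12\partial_xK_\varphi D_\varphi$ vanishes at this point, while $\nabla K_\varphi$ does not. Hence $L_\varphi=(A-\frac12\partial_xK_\varphi D_\varphi)/K_\varphi$ is analytic in the bidisc, and Lemma~\ref{lem:fe} applies to the function defined by the coefficients of $D_\varphi$ and $L_\varphi$.
\end{proof}

\begin{rem}
The two restrictions in Lemma~\ref{lem:signed} are not written in \cite{Tr}, but both are needed. If $P(0)\neq0$, then $P(\wt w)/G$ has a pole at $0$. Without a growth condition the first assertion fails, since the construction above also works for $R=\exp$.
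\end{rem}

\subsection{Example of the simple random walk}

Here $2Q=(\xi+\eta)^2+\eta^2-1$. Thus $\eta=\cos t$, $\xi=\sqrt2\cos(t-3\pi/4)$, $\lambda=2/3$ and $\wt\kappa=1/4$. With $f(1,1)=1$ we find $\Lambda=3/8$ and
\begin{align*}
D_\varphi(y)&=\frac38\,\frac{(1+\sqrt y)^{4/3}-(1-\sqrt y)^{4/3}}{\sqrt y\,(1-y)^{5/3}}=1+\frac{44}{27}y+\frac{523}{243}y^2+\cdots,\\
L_\varphi(x,0)&=\frac34\cos\left(\frac23\arccos\frac{1+x}{\sqrt2\,(1-x)}\right)=\frac{3\sqrt3}8+\frac12x+\cdots,
\end{align*}
in agreement with \cite[Sec.~3.4]{Tr}.

\appendix

\section{Non-symmetric case}\label{app}

We now drop the condition $p_{i,j}=p_{j,i}$ from (H2). Lemmas~\ref{lem:ellipse} and~\ref{lem:linear} did not use it. We keep $\lambda=\pi/(2\pi-\theta)$, $\omega$ and $\wt\omega$, and define $S$ by the last expression in \eqref{eq:roots}. Each side of the diagonal now provides its own strip, and we join the two. For counting problems, a related joining of several cones appears in \cite{EP}.

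\begin{thm}
There is a function $f$ satisfying (P1)--(P3), and it is unique up to a positive factor. With $\Lambda=f(1,1)/S(0)$, we have $D_\varphi=\Lambda S$ and
\[
K_\varphi L_\varphi+\tfrac12\,\partial_xK_\varphi\,D_\varphi=\Lambda\,\frac{\cos\lambda\omega(x)-\cos(\lambda\theta_\varphi)\cos\lambda\wt\omega(y)}{2\sin(\lambda\theta_\varphi)}.
\]
The values above the diagonal are given by the same formula for the step $(J,I)$.
\end{thm}

\begin{proof}
Existence is in Lemma~\ref{lem:linear}, and uniqueness will follow from the formulas. A star marks the objects attached to the step $(J,I)$ and the function $f(j,i)$. The angles that $I-J$ makes with $I$ and with $-J$ add up to $\theta$, so $\theta_\varphi+\theta_\varphi^*=\pi/\lambda$. From $\wt\beta^*=\wt\beta$, $\wt\alpha=y\wt\gamma^*$ and $\wt\alpha^*=y\wt\gamma$ we get $\wt\delta^*=\wt\delta$. By \eqref{eq:delta}, the two walks then share $y_1$ and $y_4$, hence $\eta_0$, $\wt r$ and $\wt\kappa$.

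Let $B(y)$ be the series $\wt\beta D_0+2\wt\gamma D_1$ without its constant term. The computation of Lemma~\ref{lem:fe} shows that \eqref{eq:fe} holds with right-hand side $A(x)+\frac12B(y)$, and harmonicity on the diagonal says that $B^*=-B$. The coefficients of $B$ are bounded, because $\wt\beta(1)+2\wt\gamma(1)=\E X=0$ and $f$ has bounded increments by Lemma~\ref{lem:linear}.

Define $F$ as in Lemma~\ref{lem:sine}, with first expression $\wt\kappa(1-y)^2D_\varphi(y)\sin t-B(y)$. As before, $F$ is analytic and $O(e^{|\tau|})$ on the strip $0\leq\sigma\leq\theta_\varphi$, and so is $F^*$ on its own strip. Near the line $\sigma=0$ we have $F(t)=-F^*(-t)$. This continues $F$ to the strip $-\theta_\varphi^*\leq\sigma\leq\theta_\varphi$, and $F$ is even about both $\theta_\varphi$ and $-\theta_\varphi^*$. By reflection, $F$ is entire, has period $2\pi/\lambda$ and is $O(e^{|\tau|})$. Since $2\lambda>1$,
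\[
F(t)=c_0+c_1\cos\lambda(t-\theta_\varphi).
\]
Near $t=\theta_\varphi$ this reads $2A=c_0+c_1\cos\lambda\omega$. Near $t=0$, the odd and even parts give $D_\varphi=c_1\sin(\lambda\theta_\varphi)S$ and $B=-c_0-c_1\cos(\lambda\theta_\varphi)\cos\lambda\wt\omega$. Thus $c_1\sin(\lambda\theta_\varphi)=\Lambda$, and $A+\frac12B$ has the stated form.
\end{proof}

\end{document}
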